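\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\title{Private Outcomes and Efficient Experimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can players who see each other's actions, but not each other's results, learn efficiently? We answer this question in the exponential bandit game with two players who move in turn. The players can switch arms freely and can observe public lotteries, but they cannot communicate. Using the safe arm is always read as an admission that one has had no success. We show that, for every prior, some sequential equilibrium gives each player the first-best payoff up to a loss proportional to the length of a period. This holds even at priors where nobody would experiment if results were public. At those priors there is also an equilibrium without experimentation, so with frequent actions every symmetric payoff between zero and the first best can be approximated in equilibrium.
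\end{abstract}

\newpage
\section{Introduction}

\begin{quote}
\textit{``Well done is better than well said.''}
\begin{flushright}(Benjamin Franklin)\end{flushright}
\end{quote}

It is natural to think that a group learns best when its members share their results. Often they do not. A farmer can see that her neighbor has planted the new variety again, but not what he earned from it. A laboratory knows that another one is still working on a compound, but not what the tests showed. Each must guess whether the other persists because he has succeeded or because he is still hoping to. How much is lost when people learn from each other only in this indirect way? We show that, in the standard model of strategic experimentation, almost nothing need be lost.

The benchmark with public results is discouraging. When time is discrete and a single success is conclusive, the last experiment must be worthwhile for the player who runs it. A group therefore gives up exactly where an isolated agent would, although each experiment benefits everybody \citep{HRS}. Much less is known when actions are public and results are private. \citet{RSV25}, following the survey of \citet{HS}, describe this case as largely unsolved.

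We work with the game of \citet{RSV25}, to which we add public lotteries. Two players take turns choosing between a safe arm and a risky arm of unknown quality. A player who obtains a success learns that the risky arm is good and has no reason ever to leave it. Accordingly, a player who uses the safe arm is believed to have had no success, on and off the equilibrium path.

Our main result is that this game has nearly efficient equilibria for \textit{every} prior. If a period has length \(\Delta\), each player can be given the first-best payoff up to a loss of order \(\Delta\). No messages or transfers are needed. In particular, when the prior lies between the planner's cutoff and the single-agent cutoff, public results lead to no experimentation at all, while private results allow the players to collect almost the whole surplus.

Why is this hard to achieve? Suppose that Ann stops early. Bob, if unsuccessful, now knows that every experiment has failed, so he may want to stop too. If he does so at once, Ann learns his results for free and is hardly punished. Near the planner's cutoff there is also very little future cooperation to take away from her. This suggests that cooperation should unravel from the end.

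The way out is that Bob can bluff. By continuing with a suitable probability, he can make Ann optimistic enough to resume experimenting. We show that the level of optimism he aims at is not pinned down, and that Ann is worse off when it is higher. The resulting gap between rewards and punishments is small near the cutoff, but it grows with the surplus at stake. It eventually becomes large enough to pay a player for admitting failure. From then on, a form of tit for tat sustains efficient play.

Privacy makes efficiency possible but does not guarantee it. Our last result shows that, at every prior below the single-agent cutoff, there is also an equilibrium in which nobody experiments.

\subsection{Literature Review}

Strategic experimentation was introduced by \citet{BH}, and the exponential model by \citet{KRC}. \citet{HKR} study the best equilibria with frequent actions and public outcomes. With private outcomes, \citet{RSV07} and \citet{MV} assume that leaving the risky arm is irreversible, while \citet{BP} allow reversible choices and ask, among other things, whether players eventually settle on the same arm.

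Two papers are closest to ours. \citet{HRS} show that delaying the disclosure of private results can support the efficient symmetric profile in a game with simultaneous moves. Their result requires a sufficiently optimistic prior and cheap talk. It also uses beliefs under which a player stays certain of the good state after seeing the other use the safe arm. We dispense with all three requirements, and obtain efficiency up to \(O(\Delta)\) rather than exactly. \citet{RSV25} remove communication and introduce the restriction on beliefs that we adopt. They identify the incentive to conceal failure in order to keep the other player experimenting. They show that equilibria involve at least the single-agent number of experiments, and that pure equilibria satisfying their restriction involve roughly between the efficient number and twice that number. They also show that such pure equilibria need not exist. Their bounds concern the number of experiments. We determine the best equilibrium payoff in the frequent-action limit, which, to our knowledge, had remained open.

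Several ingredients of our construction come from earlier work. That a player who continues past an agreed date convinces the others, and so loses access to their information, is used by \citet{Nar} and \citet{RSV25}. Mixing by a pessimistic type to sustain another player's optimism appears in \citet{Dong} and goes back to reputation models such as \citet{KMRW}. We borrow from \citet{BK} the idea of building incentives on multiplicity at the end of a game, and from \citet{APS} the recursive description of equilibrium payoffs.

Section \ref{model} presents the model. Section \ref{price} shows how a player who stops can be rewarded or punished. Section \ref{efficiency} contains the efficiency result and section \ref{failure} the result on inaction. Section \ref{conclusion} concludes. All proofs are in the appendix.

\section{Model}\label{model}

We first describe the game and the solution concept. We then introduce the measures of beliefs and payoffs used in the analysis.

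\subsection{The Experimentation Game}

In each period \(t=0,1,\dots\), player 1 and then player 2 chooses between a safe arm \(S\) and a risky arm \(R\). The risky arm is good for both players with prior probability \(p\in(0,1)\), and bad for both otherwise. The safe arm pays zero. A pull of the risky arm, or \textit{experiment}, costs \(y_B>0\). A bad arm never yields a success. A good arm yields one with probability \(\lambda\), independently across experiments, and the prize is such that its expected net payoff per pull is \(y_G>0\). Actions are public. Each player observes only the outcomes of her own experiments.

Players maximize the expected discounted sum of their own payoffs, multiplied by \(1-\delta\). We hold \(y_G\), \(y_B\) and the rates \(r,\alpha>0\) fixed, and set
\[
\delta=e^{-r\Delta},\qquad q=1-\lambda=e^{-\alpha\Delta}.
\]
As \(\Delta\to0\), the cutoff belief of a single agent tends to \(p^*\) and that of a planner controlling both players tends to \(p^{**}<p^*\), where
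\[
\frac{p^*y_G}{(1-p^*)y_B}=\frac{r}{r+\alpha},\qquad
\frac{p^{**}y_G}{(1-p^{**})y_B}=\frac{r}{r+2\alpha}.
\]
Let \(\mathcal W(p,\Delta)\) be the \textit{first best}: the highest average of the two players' payoffs attainable by a planner who observes all outcomes.

\paragraph{Equilibrium Concept} Before each move, the players may observe a public lottery with finitely many outcomes. Its probabilities depend only on the public history, so it reveals nothing about the arm or about anyone's results. An \textit{equilibrium} is a sequential equilibrium whose beliefs are reasonable in the sense of \citet{RSV25}.

\begin{assumption}[Reasonable Beliefs]\label{reasonable}
A player who chooses \(S\) is believed to have had no success so far, and her next choice of arm is not taken as evidence to the contrary.
\end{assumption}

A successful player always chooses \(R\). A strategy profile is therefore described by the probability \(\sigma\) with which an unsuccessful mover chooses \(R\) after each public history. Every such profile has a unique consistent system of reasonable beliefs \citep[Lemma 1]{RSV25}. It is obtained by letting successful players tremble infinitely less often than unsuccessful ones, and public lotteries do not affect this argument.

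\subsection{Beliefs and Values}

Let \(\mu=\delta\lambda/(1-\delta)\), which tends to \(\mu_0=\alpha/r\), and define
\[
\hat x=\frac{1}{1+\mu+\mu q},\qquad \omega=\mu q\hat x,\qquad x_0=\frac{p\,y_G}{(1-p)y_B}.
\]
After \(n\) experiments in total, we say that the game is at \textit{level} \(x=q^nx_0\). The level measures the odds of a good arm when all these experiments have failed. The \textit{conviction} of an unsuccessful player is
\[
\frac{y_G}{\omega y_B}\cdot\frac{\Pr(\text{the other player has had a success})}{\Pr(\text{the arm is bad})}\in[0,\infty],
\]
where both probabilities are conditional on her information. A \textit{state} \((x,a,b)\) lists the level, the conviction \(a\) of the player about to move (the \textit{mover}), and the conviction \(b\) of the other (the \textit{observer}). Let \(\nu(x)=\lambda x/\omega\). By Bayes' rule and assumption \ref{reasonable}, the next state is
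\begin{equation}\label{transition}
(x,\,0,\,a)\ \text{ after } S,\qquad \bigl(qx,\ b/\sigma+\nu(x),\ qa\bigr)\ \text{ after } R,
\end{equation}
with \(0/0=0\) and \(b/0=\infty\) for \(b>0\). The roles are exchanged after each move.

We measure a player's expected discounted sum of payoffs, from her next move on, in units of \(\omega y_B\) times her probability that the arm is bad. With \(K=1/(1-\delta)\), we write this sum as \(Ka+u\) for the mover and \(Kb+f/\delta\) for the observer, and call \(u\) and \(f\) their \textit{values}. Values thus leave out what a player would earn by exploiting without interruption a success that the other has already had. Define
\[
c(x)=\frac{1-(1+\mu)x}{\omega},\qquad g(x)=\frac{\mu x}{\omega}.
\]
Here \(c\) is the cost of an experiment net of its option value to the experimenter, and \(g\) is its benefit to the other player. The unit \(\omega\) is chosen so that \(c(\hat x)=g(q\hat x)=1\).

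Let \((u^S,f^S)\) and \((u^R,f^R)\) be the values of the new mover and the new observer at the two states in (\ref{transition}). The current mover obtains
\begin{equation}\label{actions}
U_S=-a+f^S\ \text{ from } S,\qquad U_R=-c(x)+f^R\ \text{ from } R.
\end{equation}
Equilibrium requires \(\sigma\) to put weight only on best actions, and
\begin{equation}\label{values}
u=\max\{U_S,U_R\},\qquad f=\sigma\bigl(g(x)+\delta u^R\bigr)+(1-\sigma)\delta u^S.
\end{equation}
A \textit{plan} at a state assigns lotteries, probabilities \(\sigma\) and bounded values to all subsequent public histories so that these conditions hold. We write \(\E(x,a,b)\) for the set of pairs \((u,f)\) delivered by plans at \((x,a,b)\). The appendix shows that plans at \((x_0,0,0)\) are equilibria.

Finally, let
\[
d(x)=g(qx)-c(x)=\frac{x/\hat x-1}{\omega},\qquad V(x)=\sum_{j\ge0}\delta^j\max\{d(q^{2j}x),0\}.
\]
The term \(d(x)\) is the gain from an experiment that the other player answers with one of her own, and \(V(x)\) is the value of such exchanges carried on for as long as they pay. Up to a bounded error, \(V(x_0)\) is the first best in our units.

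\section{The Price of Stopping}\label{price}

What can happen to a player who stops? If Ann chooses \(S\) with conviction \(b\), the state becomes \((x,0,b)\). Our first result shows that her value there is far from unique, even close to the cutoff \(\hat x\). Let
\[
b_\eta(x)=1+\eta-\frac{x-\hat x}{\omega},
\]
which is close to \(1+\eta\) when \(x\) is close to \(\hat x\).

\begin{proposition}\label{propstop}
Near the efficient cutoff, a player who stops can be given a range of continuation values. Formally, let \(v>0\) be small enough, let \(\eps>0\) be small enough given \(v\), and let \(\Delta\) be small enough given \(\eps\). If \(x\le\hat x+\eps\), \(\eta\in[v^{11},v^4]\) and \(V(x)\ge2\eta/v^2\), then there is a number \(F\) with
\[
|F-(1-\eta)V(x)|\le2\sqrt\eps\,\bigl(1+V(x)\bigr)
\]
such that \(\bigl(0,\ bF/b_\eta(x)\bigr)\in\E(x,0,b)\) for every \(b\in[0,b_\eta(x)]\).
\end{proposition}

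In these equilibria, an unsuccessful Bob continues with the probability that lifts Ann's conviction to about \(1+\eta\). If she then answered each of his experiments, bluffing would be worth \(V\) to him and he would not mix. She therefore sits out about \(V\) turns in expectation. Sitting out costs her \(1+\eta\), against a cost of about \(1\) for experimenting. Her value is approximately
\[
\underbrace{\frac{b}{1+\eta}}_{\substack{\text{probability that}\\ \text{Bob bluffs}}}\times
\Bigl(\underbrace{V}_{\substack{\text{gain from joint}\\ \text{experimentation}}}-\underbrace{\eta V}_{\substack{\text{cost of}\\ \text{sitting out}}}\Bigr).
\]
A low \(\eta\) rewards her and a high \(\eta\) punishes her. The difference is proportional to \(bV\), so it exceeds the cost of an experiment once \(V\) is large.

The delicate step is to make Ann sit out when she is optimistic enough to prefer the risky arm. Close to the cutoff, the expectation that she will stop is self-enforcing. If she continues instead, Bob suspects a success and keeps going, so she learns little from him and must eventually stop anyway. Further from the cutoff, we use the rewards already constructed at lower levels to make Bob willing to reveal his failure, which takes away Ann's gain from continuing. The proof is an induction on the level that combines these two arguments.

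\section{Efficiency Without Words}\label{efficiency}

We now use these rewards and punishments to prove our main result.

\begin{proposition}\label{propmain}
With frequent actions, the first best is approximately attainable from every prior. Formally, for each \(p\in(0,1)\) there are \(C,\bar\Delta>0\) such that, for every \(\Delta<\bar\Delta\), some equilibrium gives each player a payoff of at least
\[
\mathcal W(p,\Delta)-C\Delta .
\]
\end{proposition}

For priors above \(p^{**}\) that are not too optimistic, the equilibrium has three stages. During the first, which contains most of the experiments, one player is the \textit{debtor} and the other is the \textit{creditor}. The debtor experiments and the creditor copies her last action. By stopping, the debtor merely delays the whole process. If the creditor deviates, he becomes the debtor.

In the second stage the debt is settled. The creditor reveals his results, and is paid for doing so by a spell in which the debtor experiments alone. She then reveals hers and is paid by a shorter spell. The number of turns involved does not grow as \(\Delta\to0\). In the third stage both players experiment until the remaining surplus \(V\) has fallen to a large constant, and proposition \ref{propstop} supplies the incentives. The total loss is bounded in our units, so it is of order \(\Delta\) in payoffs.

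For very optimistic priors, a player approaches the cutoff so convinced of the other's success that sitting out is no reward. The same conviction, however, makes stopping unattractive. Both players then simply experiment, and debts are used only to punish late deviations.

\section{The Other Extreme}\label{failure}

The opportunity to bluff forces pure equilibria to feature almost the efficient number of experiments, or more \citep{RSV25}. One might hope that it also rules out the worst outcomes when players randomize. It does not.

\begin{proposition}\label{propzero}
Below the single-agent cutoff, experimentation may never start. Formally, if \(p<p^*\) and \(\Delta\) is small enough, there is an equilibrium in which both players always choose \(S\) on the equilibrium path.
\end{proposition}

A player who experiments out of turn becomes a debtor, and must work alone for so long that she gains nothing from the cooperation that follows. A public lottery between the equilibria of propositions \ref{propmain} and \ref{propzero} shows that, for \(p\in(p^{**},p^*)\), every symmetric payoff between zero and the first best is within \(O(\Delta)\) of an equilibrium payoff.

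\section{Conclusion}\label{conclusion}

Two players who observe only each other's actions can experiment almost as well as a planner who observes everything. Private results give each player something that the other wants to know, and the terms on which it is revealed can be used to reward effort.

Our proof uses two players, alternating moves and public lotteries. We do not know whether the lotteries can be dispensed with, and we have not treated simultaneous moves or larger groups.

\newpage
\appendix
\section{Appendix}

\paragraph{Preliminaries} We begin with two facts about plans.

\begin{lemma}\label{plans}
\begin{enumerate}[(a)]
\item \(\E(x,a,b)\) is nonempty, compact and convex. Its graph is closed as one conviction varies in \((0,\infty]\) while the other is held fixed.
\item A plan at \((x_0,0,0)\) is an equilibrium, with payoffs \((1-\delta)(1-p)y_B\omega\,(u,f/\delta)\). In any plan, a mover with conviction zero has \(u\ge0\).
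\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} (a) For given probabilities, (\ref{actions})--(\ref{values}) define a map on bounded values whose square is a contraction. It preserves the bounds \(-K\le\omega u\le Kx\) and \(-\delta K\le\omega f\le\delta Kx\), so all plans satisfy them. Since \(b/\sigma\) is continuous on \((0,\infty]\times[0,1]\), the convictions at each history are continuous in the probabilities and in a positive initial conviction. Consider the correspondence that assigns, at each history, the best replies and the right-hand sides of (\ref{values}). It has closed graph and convex values on a compact product of intervals. The Kakutani--Fan--Glicksberg theorem gives a plan. Convexity follows from the initial lottery. By Carath\'eodory's theorem, lotteries with three outcomes suffice. Plans then form a subset of a compact product space defined by closed conditions, which gives the remaining claims.

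(b) A mover with finite conviction obtains \(\delta Ka+f^S=Ka+U_S\) from \(S\). From \(R\) she obtains
\[
\frac{x-1}{\omega}+a+\delta\lambda K\Bigl(\frac x\omega+a\Bigr)+\delta Kqa+f^R=Ka+U_R .
\]
An observer with finite conviction obtains \(Kb+\sigma(K\nu(x)+u^R)+(1-\sigma)u^S\), which is \(Kb+f/\delta\). This includes the case \(\sigma=0<b\), in which \(R\) reveals a success and is answered by \(R\) forever. Converted back to payoffs, these quantities are bounded and solve each player's Bellman equation, so the plan prescribes optimal play. A player with infinite conviction is sure that the arm is good and optimally chooses \(R\). Finally, choosing \(S\) forever pays zero. \(\blacksquare\)

\begin{lemma}\label{interp}
Fix a state \((x,a,b)\) with \(a<\infty\) and a continuation after \(S\). For \(\sigma\in[\sigma_1,\sigma_2]\subseteq[0,1]\), let \(A(\sigma)\subseteq\E(qx,b/\sigma+\nu(x),qa)\) be nonempty and convex, with closed graph. Suppose that \(\sigma_1=0\) or some element of \(A(\sigma_1)\) gives \(U_R\ge U_S\). Suppose also that \(\sigma_2=1\) or some element of \(A(\sigma_2)\) gives \(U_R\le U_S\). Then some plan uses the given continuation after \(S\), a probability \(\sigma\in[\sigma_1,\sigma_2]\), and a continuation in \(A(\sigma)\) after \(R\).
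\end{lemma}

\noindent\textit{Proof.} Let \(I^+\) (respectively \(I^-\)) be the set of \(\sigma\) at which some element of \(A(\sigma)\) gives \(U_R\ge U_S\) (respectively \(U_R\le U_S\)). We are done if \(0\in I^-\) or \(1\in I^+\). Otherwise \(\sigma_1\in I^+\) and \(\sigma_2\in I^-\). The two sets are closed and cover the interval, so they meet. At a common point, convexity gives \(U_R=U_S\). \(\blacksquare\)

\medskip
\noindent\textit{Constants.} We choose \(v\le1/100\) small given \(\mu_0\), and in particular so that
\begin{equation}\label{vsmall}
\frac{1+v}{1-4v}<\frac{1+2\mu_0}{1+\mu_0}.
\end{equation}
We then choose \(\eps\) small given \(v\) and \(p\), and finally \(\Delta\) small given all other constants. Put
\[
w=v/20,\qquad\gamma=v^6,\qquad\xi=\sqrt\eps,\qquad x_\eps=\hat x+\eps,\qquad\bar b=x_0/\omega+2 .
\]
Constants in \(O(\cdot)\) may depend on \(r,\alpha,x_0\) and \(v\), but not on \(\eps\), \(\Delta\) or the level. The statements carried through inductions on the level have explicit constants. We write \(V\) for \(V(x)\) at the current level.

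The interval \([\hat x-\eps,x_\eps]\) contains \(O(\eps/\lambda)\) levels, and \(c,g=1+O(\eps)\) on it. For \(n=O(\eps/\lambda)\) we have \(\delta^n,q^n=1-O(\eps)\). Hence, on this interval, a bounded conviction changes by \(O(\eps)\) as long as the other player chooses \(R\) with probability one. The definition of \(V\) gives, for \(\hat x\le x\le x_\eps\),
\begin{equation}\label{Vfacts}
0\le V(x)-V(qx)\le d(x)=O(\eps),\qquad \lambda V(x)\le O(\eps)\,d(x).
\end{equation}
Thus one period of discounting changes a value of order \(1+V\) by \(O(\eps)\). Also \(V(x)\to\infty\) as \(\Delta\to0\) if \(x-\hat x\) is positive and bounded away from zero. Note that \(b_\eta(x)+\nu(x)=b_\eta(qx)\).

By \textit{joint play} we mean that both players choose \(R\) with probability one. Write \(x_j=q^{2j}x\) for the level after \(j\) periods of joint play from \(x\) (in this notation \(j=0\) refers to \(x\) itself). These periods give the mover the flows \(d(x_j)\), and the observer the flows \(h(x_j)\), where
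\begin{equation}\label{hd}
h(x)=g(x)-\delta c(qx)=d(x)-\delta\nu(qx)+(1-\delta)c(x)=d(x)+O(\lambda).
\end{equation}
If \(x\le x_\eps\) and \(x_n\ge\hat x-O(\lambda)\), each player's discounted flows over \(n\) periods therefore add up to
\begin{equation}\label{joint}
V(x)-\delta^nV(x_n)+O(\eps).
\end{equation}

\begin{lemma}\label{bounds}
Let \(x\le x_\eps\) and \((u,f)\in\E(x,a,b)\).
\begin{enumerate}[(a)]
\item \(u+f\le3V+O(\eps)\). If \(x\le q\hat x\) and \(a=0\), then \((u,f)=(0,0)\).
\item \(f\ge-b-O(\eps)\) and \(u\ge-2a-O(\eps)\).
\item \(u\le-\min\{a,1\}+5V+O(\eps)\).
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} Iterating (\ref{actions})--(\ref{values}) expresses values as expected discounted sums along the play of unsuccessful players.

(a) A choice of \(S\) adds at most zero to \(u+f\). An experiment at \(x'\) adds at most the positive part of \(g(x')-\delta c(x')=d(x')+O(\lambda)\). There is at most one experiment per level, which gives the bound. Next, \(\delta c(q\hat x)=\delta+(1-\delta)(1+\mu)/q>g(q\hat x)\), so \(u+f\le0\) at levels \(x\le q\hat x\). At these levels \(f\le0\) whenever \(a=0\), so \(S\) is always worth at most zero. Each period in which a player chooses \(R\) gives her at most \(d<0\), so \(U_R<0\). A mover with \(a=0\) thus chooses \(S\) and gets zero, and then \(f=\delta u^S=0\).

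(b) Recall that \(u^S\ge0\). If \(x\le\hat x\), then \(u^R\ge-b/\sigma-\nu(x)\) by (a), so \(f\ge-b-O(\lambda)\). If \(x>\hat x\), the observer can answer \(R\) with \(R\), and \(h(x)\ge-O(\lambda)\). A bound \(f\ge-b-e\) at level \(q^2x\) therefore yields \(f\ge-b-e-O(\lambda)\) at level \(x\). There are \(O(\eps/\lambda)\) such steps. The second claim follows from \(u\ge-a+f^S\).

(c) The mover's flows before her first \(S\) add up to at most \(V\), so (a) gives \(u\le4V+O(\eps)\). Now let \(n\le\infty\) be the number of full periods before either player chooses \(S\). If the mover does so first, she pays a conviction of at least \(q^na\). If the other does, she pays \(c\ge1-O(\eps)\) for an unanswered experiment. Either way she gets at most
\[
\sum_{j<n}\delta^jd(x_j)-(\delta q)^n\min\{a,1\}+4V+O(\eps).
\]
The claim follows because \(1-(\delta q)^n\le O(\lambda)\sum_{j<n}\delta^j\) and \(\sum_{j<n}\delta^j(d(x_j)+O(\lambda))\le V+O(\eps)\). \(\blacksquare\)

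\medskip
\noindent\textit{Leading and following.} We use the following scheme repeatedly. A \textit{follower} (she) chooses \(R\) as long as a \textit{leader} (he) does. The leader's conviction starts below \(\bar b\), and its path does not depend on the follower's conviction. For each of his turns we fix a continuation to be played if he stops there, and he solves the resulting optimal stopping problem. If he continues when he should stop, the follower's conviction becomes infinite, she keeps following, and he optimizes again. To obtain a plan, we only need to check the follower's incentives before the prescribed stop.

At a level \(x\le q\hat x\), a leader with conviction \(a\) who postpones stopping by \(k\) periods gains at most
\begin{equation}\label{postpone}
\sum_{j<k}\delta^j\bigl[d(x)+(1-\delta q)a\bigr],
\end{equation}
by lemma \ref{bounds}(a). Hence he stops at a level \(\hat x-O(\lambda)\) or earlier.

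\paragraph{Proof of proposition \ref{propstop}}
We prove by induction that the following two properties hold at every level \(x\le x_\eps\). The proposition is obtained along the way, as lemma \ref{lines}(b).

\begin{itemize}
\item[(Z)] For each \(b\in[0,1/5)\), \(\E(x,0,b)\) contains a pair \((0,f)\) with \(|f|\le10b(1+V)\).
\item[(I)] Let \(x>\hat x\), \(\eta\in[v^{11},v^2]\) and \(b\in(0,1/5)\). Let \((u^S,f^S)\in\E(x,0,b_\eta(x))\) satisfy \(f^S\ge(1-\eta)V-2\xi(1+V)\). Then some plan at \((x,b_\eta(x),b)\) uses this continuation after \(S\) and has \(\sigma\le5b\).
\end{itemize}
Both hold for \(x\le q\hat x\), by lemma \ref{bounds}(a). Let \(H(x)\) be the hypothesis that they hold at \(qx,q^2x,\dots\)

\begin{lemma}\label{follow}
Let \(q\hat x<x\le x_\eps\), and let (Z) hold at \(x,qx,\dots\) Suppose that the leader's conviction is at most \(\eps\) and the follower's is at least \(1+v^{12}\). There is a plan with values \((V,V)+O(\eps)\) if the leader moves, and \((V-1,V+1)+O(\eps)\) if the follower moves. These values do not depend on the follower's conviction.
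\end{lemma}

\noindent\textit{Proof.} Use (Z) when the leader stops. His conviction stays \(O(\eps)\), so by (\ref{joint}) stopping at \(x_n\) gives him \(V(x)-(1+O(\eps))V(x_n)+O(\eps)\). His optimal stop therefore has \(V(x_n)=O(\eps)\). The follower gets zero after it, and (\ref{joint}) gives the stated values. If the follower chooses \(S\), restart the scheme with the same roles, or use \((0,0)\) if the level is at most \(q\hat x\). Through all restarts she runs \(O(\eps/\lambda)\) experiments, so her conviction \(b\) stays above \(1+v^{12}-O(\eps)\). Hence \(U_R=V-1+O(\eps)\) exceeds \(U_S=V-b+O(\eps)\). \(\blacksquare\)

\begin{lemma}\label{lines}
Let \(x\le x_\eps\) and assume \(H(x)\). The following hold for all \(\eta\in[v^{11},v^2]\).
\begin{enumerate}[(a)]
\item \((0,0)\in\E(x,0,0)\).
\item If \(\eta\le v^4\) and \(V\ge2\eta/v^2\), the conclusion of proposition \ref{propstop} holds at \(x\).
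\item (Z) holds at \(x\).
\item Let \(V\ge\xi/2\), \(a=\nu(x/q)\) and \(0<b\le b_\eta(x)\). Then \(\E(x,a,b)\) contains a pair \((u,bF/b_\eta(x))\) with \(|u|\le11a(1+V)\) and \(|F-(1-\eta)V|\le\xi+2\xi V\).
\item \(\E(x,0,b_\eta(x))\) contains a pair with \(u\le2\xi\) and \(|f-(1-\eta)V|\le2\xi(1+V)\).
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} The claims are immediate for \(x\le q\hat x\). Let \(x>q\hat x\) and assume them at all lower levels.

\textit{Step 1: (a) and (c) when \(V\le v\).} Consider any plan at a state \((x',a,0)\) with \(x'\le x\) and \(a\le1/4\). Lemma \ref{bounds} gives \(U_S\ge-1/2-O(\eps)\). After \(R\) the new mover has conviction \(O(\lambda)\), so \(u^R\ge-O(\eps)\) and \(U_R\le-1+3v+O(\eps)\). The mover therefore chooses \(S\). In particular, \(\E(x,0,0)=\{(0,0)\}\).

Now take any plan at \((x,0,b)\) with \(b<1/5\). If \(\sigma>0\) and \(b/\sigma+\nu(x)\le1/4\), then \(R\) is answered by \(S\) and \(U_R\le-1+5v+O(\eps)<0\), a contradiction. Hence \(\sigma\le5b<1\) and \(u=U_S=0\). Since \(f=\sigma(g+\delta u^R)\), lemma \ref{bounds}(b)--(c) gives \(-2b\le f\le10b\).

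\textit{Step 2: (a) when \(V>v\).} Let both players choose \(S\) forever. A deviation leads to \((qx,\nu(x),0)\). There, prescribe \(S\) followed by (Z), and answer \(R\) by (d) at level \(q^2x\). Then \(U_S=O(\eps)\) and \(U_R=-1+O(\eps)\), so \(S\) is optimal. The original deviator gets \(-c(x)<0\).

\textit{Step 3: a lottery.} Let \(V\ge\xi/2\), and consider \((x,a,b)\) with \(a\in\{0,\nu(x/q)\}\) and \(0<b\le b_\eta(x)\). After \(S\), use (a) if \(a=0\) and (Z) if \(a>0\); the latter case is invoked only after (c) is proved. Thus \(|U_S|\le11a(1+V)=O(\eps)\). Set \(\sigma=b/b_\eta(x)\), so that \(R\) leads to \((qx,b_\eta(qx),qa)\).

At that state, lemma \ref{follow} provides the values \((V-1,V+1)+O(\eps)\). Let \((u',f')\) be given by (e) at level \(qx\). Suppose that there is also a \textit{pause}, by which we mean a plan with values
\[
(f'-1-\eta,\ u')+O(\eps).
\]
Play the first plan with probability \(\pi\) and the pause otherwise. Since \(u'\le2\xi\) and \(V\ge\xi/2\), we can choose \(\pi\) so that \(U_R=U_S\), which means
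\begin{equation}\label{indiff}
\pi(V+1)+(1-\pi)u'=1+O(\eps).
\end{equation}
We obtain a plan with values \((U_S,\sigma F)\), where \(F=\pi V+(1-\pi)(f'-\eta)+O(\eps)\) does not depend on \(b\). By (\ref{indiff}),
\[
F-(1-\eta)V=(1-\pi)\bigl[f'-(1-\eta)V-\eta u'\bigr]+O(\eps),
\]
and \((1-\pi)(1+V)\le V+2\xi+O(\eps)\). Therefore
\begin{equation}\label{Fbound}
|F-(1-\eta)V|\le2\xi V+2\xi\eta+O(\eps)\le\xi+2\xi V .
\end{equation}

\textit{Step 4: (b), and (c) when \(V>v\).} At \((qx,b_\eta(qx),0)\), prescribe \(S\) followed by \((u',f')\). Answer \(R\) by (d) at level \(q^2x\), with parameter \(v^2\) in place of \(\eta\). Under the conditions of (b),
\begin{align*}
U_S-U_R&\ge\Bigl[1-\eta-(1+\eta)\frac{1-v^2}{1+v^2}\Bigr]V-\eta-O(\xi)(1+V)\\
&\ge v^2V/2-O(\xi)(1+V)>0 .
\end{align*}
This is a pause, so step 3 with \(a=0\) gives (b); the case \(b=0\) is (a). If \(V>v\), then (b) with \(\eta=v^4\) implies (Z).

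\textit{Step 5: (d).} Apply (I) at \((qx,b_\eta(qx),qa)\) with continuation \((u',f')\). There \(R\) has probability \(O(\lambda)\), so the mover's value is that of \(S\). By lemma \ref{bounds}(b)--(c), the observer's value is \(\delta u'+O(\lambda)(1+V)\). This is a pause, and step 3 gives (d).

\textit{Step 6: (e).} If \(V\le\xi\), use lemma \ref{follow}. Otherwise, consider \((qx,b_\eta(qx),0)\) with \((u',f')\) after \(S\), and with (d) at level \(q^2x\) and parameter \(\eta\) after \(R\). If \(S\) is optimal, we have a pause, and step 3 gives (e) with \(u=0\). If \(R\) is optimal, let both players choose \(R\) once from \((x,0,b_\eta(x))\). This gives \(u=d(x)+O(\lambda)(1+V)\). By (\ref{Vfacts}) and \(V>\xi\), we have \(\lambda(1+V)\le O(\xi)d(x)\). Hence \(0\le u\le2\xi\), and the first \(R\) is optimal when \(S\) is followed by (a). Since \(qb_\eta(qx)/b_\eta(q^2x)=1-O(\lambda)\), the observer's value is within \(\xi+2\xi V+O(\eps)\) of \((1-\eta)V\). \(\blacksquare\)

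\medskip
The next three lemmas prepare the proof of (I). Each assumes \(x\le x_\eps\) and \(H(x)\), so that lemmas \ref{follow} and \ref{lines} apply at \(x\) and below. We first allow the leader to have any bounded conviction.

\begin{lemma}\label{follow2}
Let \(x>\hat x\). Suppose that the leader has conviction \(a\le\bar b\) and the follower has conviction in \([1+v^8,\infty]\). There is a plan whose values are each within \(10v^9\) of \((V-a,V)\) if the leader moves, and of \((V-1,V+1-a)\) if the follower moves.
\end{lemma}

\noindent\textit{Proof.} Let \((u_n,f_n)\) be the continuation if the leader stops at \(x_n\). By (\ref{joint}), stopping there gives the leader and the follower, respectively,
\[
V-a+\delta^n\bigl(f_n-V(x_n)\bigr)+O(\eps),\qquad V+\delta^n\bigl(u_n-V(x_n)\bigr)+O(\eps).
\]
At levels up to \(q\hat x\) the continuation is \((0,0)\), so the leader can secure \(V-a-O(\eps)\). At higher levels there are two cases.

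If \(a\ge1+v^{11}/2\), use lemma \ref{follow} with the roles reversed. Both differences in parentheses are then \(O(\eps)\).

If \(a<1+v^{11}/2\), use lemma \ref{lines}(b) with \(\eta=v^{11}\) when \(V(x_n)\ge2v^9\). There \(f_n\le(1-\eta/2)V(x_n)\), so the leader does not stop. When \(V(x_n)<2v^9\), use any plan. By lemma \ref{bounds}, \(f_n\le3V(x_n)+O(\eps)\) and \(0\le u_n\le5V(x_n)+O(\eps)\).

In both cases the stated estimates hold at every turn up to the stop. If the follower chooses \(S\), use lemma \ref{follow}, or \((0,0)\) at levels up to \(q\hat x\). Then \(U_S\le V-1-v^8+O(\eps)<V-1-10v^9\le U_R\). \(\blacksquare\)

\medskip
We can now make a player follow even when her conviction is slightly below one.

\begin{lemma}\label{seed}
Let \(V\ge w\), \(a\le1+v^8\) and \(b\in[1-2\gamma,1+v^8]\). Then \(\E(x,a,b)\) contains a pair with
\[
V-w-a-O(\xi)\le u\le V-\min\{a,1\}+5w,\qquad V-3\gamma w\le f\le V+5w .
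\]
Moreover, if \(V(qx)\ge w\) and \(a\le1\), then \(\E(x,b_{-\gamma}(x),a)\) contains a pair with \(u\ge V-1-3\gamma w-O(\eps)\) and \(f\ge V+1-w-a-O(\xi)\).
\end{lemma}

\noindent\textit{Proof.} The mover leads. At levels with \(V\ge w\), answer \(S\) by either player with lemma \ref{lines}(b) for \(\eta=v^4\). Put \(\varphi=(1-v^4)/(1+v^4)\), so that \(a\varphi\le1-v^4\). Among the leader's turns with \(V(x_n)\ge w\), choose the one that maximizes his payoff from stopping, which is
\[
V-a-\delta^n(1-a\varphi)V(x_n)+O(\xi)\bigl(1+V(x_n)\bigr).
\]
This turn has \(V(x_n)=w+O(\xi)\). We prescribe joint play until it is reached.

At that turn we apply lemma \ref{interp} on \([\sigma_1,1]\). Let \(b'\) be the follower's conviction after \(R\), which depends on \(\sigma\), and choose \(\sigma_1\) so that \(b'=1+2v^8\). Let \(A(\sigma)\) consist of all continuations with
\[
u^R\ge-b'+(1-7v^8)b'w .
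\]
This set is convex and has closed graph. It is nonempty because, by lemma \ref{interp}, some plan answers the follower's \(S\) with lemma \ref{lines}(b) for \(\eta=3v^8\). The plan of lemma \ref{follow2} belongs to \(A(\sigma_1)\) and gives
\[
U_R\ge w-a-10v^9-O(\xi)>-a+(1-v^4)w+O(\xi)\ge U_S .
\]
We obtain a plan at \(x_n\) in which the leader gets at least \(U_S\ge-a-O(\xi)\). By the choice of \(n\), he is willing to choose \(R\) at all earlier turns. The follower's value at \(x_n\) is
\[
\sigma(g+\delta u^R)\ge\sigma(1-b')+(1-7v^8)\sigma b'w-O(\eps)\ge bw-3v^8 .
\]
By lemma \ref{bounds}(c), the two values at \(x_n\) are at most \(-\min\{a,1\}+5w+O(\xi)\) and \(2\gamma+5w+O(\xi)\). Adding (\ref{joint}), and using \(\gamma w>4v^8\), gives the stated bounds at each of the leader's turns up to \(x_n\).

At the follower's turns, \(U_R\ge V-1-3\gamma w-O(\eps)\) and \(U_S\le-1+2\gamma+(1-v^4)V+O(\xi)(1+V)\). She prefers \(R\) because \(V\ge w\) and \(v^4w>3\gamma\). The same comparison lets us start one move earlier with an \(R\) by the follower, which proves the last claim. \(\blacksquare\)

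\begin{lemma}\label{reveal}
If \(V\ge11w\) and \(b>0\), then \(\E(x,b_{-\gamma}(x),b)\) contains a pair \((u,0)\) with \(u\ge V-1\).
\end{lemma}

\noindent\textit{Proof.} Write \(G=V-w\). We first show by induction on the level that, whenever \(G\ge0\),
\begin{equation}\label{high}
(0,f)\in\E(x,0,b_{-\gamma}(x))\ \text{ for some }\ f\ge V-4\gamma w+\gamma G/2 .
\end{equation}
If \(V\le2w\), lemma \ref{lines}(b) with \(\eta=v^{11}\) gives \(f\ge V-3\gamma w\), which suffices.

Let \(V>2w\). The mover chooses \(R\), and \(S\) is followed by \((0,0)\). At the next state \((qx,b_{-\gamma}(qx),0)\), one plan is given by the last claim of lemma \ref{seed}. A second plan prescribes \(S\), followed by the pair \((0,f')\) from (\ref{high}) at level \(qx\), and answers \(R\) by lemma \ref{lines}(d) with \(\eta=v^2\). It is a plan because
\[
U_S\ge V-1+\gamma(1-4w)-O(\eps)>V-1+O(\eps)\ge U_R .
\]
The original mover gets at least \(1+G-O(\xi)\) in the first plan and zero in the second. He is therefore indifferent, with value zero, when the first is played with some probability \(\pi\le(1+O(\xi))/(1+G)\). The observer's value then satisfies
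\begin{align*}
f-(V-4\gamma w)&\ge\pi\gamma w+(1-\pi)\gamma(1+G/2)-O(\eps)\\
&\ge\frac{\gamma G}{2}+\gamma\,\frac{w+G/2}{1+G}-O(\xi)\ \ge\ \frac{\gamma G}{2},
\end{align*}
which proves (\ref{high}).

If \(V\ge11w\), then (\ref{high}) gives \(f\ge V+\gamma w\). At \((x,b_{-\gamma}(x),b)\), prescribe \(S\) followed by this pair. After \(R\) the other player's conviction is infinite, and we use lemma \ref{follow2} with the deviator as leader. Then \(U_S-U_R\ge\gamma w-10v^9-O(\eps)>0\). The values are \((U_S,0)\). \(\blacksquare\)

\begin{lemma}\label{idle}
If \(x\le x_\eps\) and \(H(x)\) holds, then (I) holds at \(x\).
\end{lemma}

\noindent\textit{Proof.} Call the mover Ann and the observer Bob, and let \(a=b_\eta(x)\).

\textit{Case 1: \(V>v\).} Apply lemma \ref{interp} on \([0,\sigma_2]\), with \(\sigma_2=b/b_{-\gamma}(x)\le5b\) and all continuations allowed. At \(\sigma_2\), lemma \ref{reveal} provides a continuation with \(U_R=-c(x)\). This is below \(U_S\ge-1-\eta+(1-\eta)V-O(\xi)(1+V)\), because \(\eta\le v^2\).

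\textit{Case 2: \(V\le v\).} Consider the path on which both players choose \(R\) until Ann's first turn at a level at most \(q\hat x\). At that final turn we prescribe \(S\), followed by \((0,0)\). If Ann stops at once, we use the given continuation. If she stops at an intermediate turn, we use lemma \ref{follow} with her as follower; its values do not depend on her conviction.

It remains to choose the probabilities at the turns before the final one, and the continuations after Bob stops. Restrict Bob's probabilities to \([1/2,1]\). Given the probabilities and continuations, compute convictions by (\ref{transition}) and values by (\ref{actions})--(\ref{values}). Map each probability to the best replies within its range, and each of Bob's continuations to the set \(\E\) at the corresponding state. Bob's convictions lie in \((0,\infty]\) since \(b>0\). By lemma \ref{plans}(a) and Kakutani's theorem, this correspondence has a fixed point. We show that it defines a plan.

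Let \(n\) be Ann's first turn at which \(R\) has probability zero. Let \(Q\) be the product of Bob's probabilities before that turn. After it, his conviction is infinite and he chooses \(R\) for sure. It is optimal for Ann to continue until turn \(n\) and then stop. With probability \(1-Q\) Bob stops first, and her last experiment and its continuation give her at most \(-1+5v+O(\eps)\). With probability \(Q\) she stops, pays a conviction of at least \(q^na/Q\), and gets a continuation of at most \(v+O(\eps)\) if \(n\ge1\). Her earlier flows add up to at most \(v\). Comparing with stopping at once, we find for \(n\ge1\) that
\[
-a-v\le2v-a-(1-Q)(1-5v)+O(\eps).
\]
Hence \(Q\ge1-4v\), which is also true if \(n=0\). The restriction on Bob's probabilities is therefore slack, and \(R\) is a best action at each of his turns.

Ann's conviction at the final turn is at most \((a+O(\eps))/Q\le(1+v)/(1-4v)\). At that turn \(d\le d(q\hat x)=-\lambda/\omega\), and
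\[
\frac{\lambda}{\omega(1-\delta q)}\to\frac{1+2\mu_0}{1+\mu_0}\quad\text{as }\Delta\to0 .
\]
If she continues, Bob has infinite conviction and follows her. By (\ref{vsmall}) and (\ref{postpone}), stopping is optimal. We thus have a plan.

Finally, suppose that Ann's first probability \(\sigma\) is positive, and let \(b'=b/\sigma+\nu(x)\). Bob's value at his first turn equals his payoff from choosing \(R\) until Ann stops, which is at most \(-1+6v+O(\eps)\). By lemma \ref{bounds}(b) it is at least \(-2b'-O(\eps)\). Hence \(b'>2/5\), and so \(\sigma\le5b\). \(\blacksquare\)

\medskip
Lemmas \ref{lines}(c) and \ref{idle} complete the induction. Lemmas \ref{follow}--\ref{reveal} therefore hold at all levels up to \(x_\eps\), and proposition \ref{propstop} is lemma \ref{lines}(b). \(\blacksquare\)

\paragraph{Proof of proposition \ref{propmain}}
We first bound the first best. After a success the planner has both players choose \(R\) forever. Before a success, an experiment at level \(x\) in period \(t\) adds at most \(\delta^t(g(x)-c(x)+\nu(x))=\delta^t(d(x)+O(\lambda))\) to the sum of payoffs, in our units. The term \(\nu(x)\) allows for player 2 using a success of player 1 in the same period. The experiment at level \(q^kx_0\) occurs in period \(\lfloor k/2\rfloor\) or later, so the sum is at most \(2V(x_0)+O(1)\).

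By lemma \ref{plans}(b), it thus suffices to find a pair in \(\E(x_0,0,0)\) whose entries are at least \(V(x_0)\) minus a constant independent of \(\Delta\). If \(p\le p^{**}\), then \(d(x_0)\le O(\lambda)\) and \(V(x_0)=O(1)\), so any equilibrium will do. From now on let \(p>p^{**}\), and take \(\eps<(x_0-\hat x)/2\). We construct the stages in reverse order.

\begin{lemma}\label{last}
There is a constant \(L\), independent of \(\Delta\), with the following property. If \(x\in[\hat x+\eps/2,x_\eps]\) and \(a,b\le\eps\), then \(\E(x,a,b)\) contains a pair whose entries are both within \(L\) of \(V\).
\end{lemma}

\noindent\textit{Proof.} Prescribe joint play until the first level \(x_*\) at which \(V_*=V(x_*)\le L_0\), where \(L_0\) is a large constant. Convictions stay \(O(\eps)\). Each rises by at least a fixed multiple of \(\lambda\) per period, since \(\nu(qx)\) is of order \(\lambda\) while the decay is \(O(\lambda\eps)\). As \(x_*-\hat x\to0\) when \(\Delta\to0\), both convictions end above \(\kappa\eps\) for a fixed \(\kappa>0\).

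Let \((x_*,a',b')\) be the state reached. After \(S\), use lemma \ref{lines}(b) with \(\eta=v^8\). Set \(\sigma=b'/b_{-\gamma}(x_*)\). After \(R\), the plan of lemma \ref{reveal} gives \(U_R=-c(x_*)<U_S\), and that of lemma \ref{seed} gives \(U_R\ge V_*-1>U_S\). A lottery between them makes the mover indifferent. Both give the other player at least \(V_*-2\), so her value as observer is at least \(b'(V_*-2)\).

Each player therefore has value at least \((1-3v^8)a_*V_*-2\) at her last turn at or before \(x_*\), where \(a_*\ge\kappa\eps\) is her conviction at that turn. Answer any \(S\) before \(x_*\) by lemma \ref{lines}(b) with \(\eta=v^4\). At a turn \(n\ge0\) periods before her last one, this gives \(U_S\le a_*(1-v^4)V\). By (\ref{joint}),
\[
U_R-U_S\ge(1-a_*)(V-\delta^nV_*)+\delta^na_*V_*(v^4-3v^8)-3,
\]
which is positive for \(L_0\) large given \(\eps\). By lemma \ref{bounds}, the values at \(x_*\) lie in \([-1,5L_0+2]\), so we can take \(L=5L_0+3\). \(\blacksquare\)

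\begin{lemma}[Settlement]\label{settle}
Let \(M\) be a large enough integer, and let \(\Delta\) be small given \(M\). If \(x\in(q^2x_\eps,x_\eps]\) and \(0<a\le1-\gamma/2\), then for every finite \(b\) the set \(\E(x,a,b)\) contains a pair with
\[
u\ge V+\gamma M/4,\qquad V-2M\le f\le V-M/2,
\]
where \(f\) depends on neither \(a\) nor \(b\).
\end{lemma}

\noindent\textit{Proof.} Call the mover the creditor and the observer the debtor. For \(M\) periods the creditor chooses \(S\) and the debtor \(R\). The creditor then chooses \(S\) once more. For the next \(M'=\lceil2L+2\rceil\) periods the debtor chooses \(S\) and the creditor \(R\). Both convictions are now at most \(O(M'\lambda)\) and depend only on \(x\), and we continue with lemma \ref{last}. The debtor's value does not involve \(a\) or \(b\).

Call a value minus the current \(V\) a \textit{surplus}. Each of the first \(M\) periods adds \(1-a+O(\eps)\) to the creditor's surplus and \(-1+O(\eps)\) to the debtor's. Each of the next \(M'\) periods adds \(-1+O(\eps)\) to the creditor's and \(1+O(\eps)\) to the debtor's. This gives the stated bounds for large \(M\). It also shows that each player has a surplus of at least one at the turn of his or her first \(S\). All values during these periods are \(V-O(M)\), while \(V\to\infty\) as \(\Delta\to0\).

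There are three kinds of deviation. First, a player told to choose \(R\) has conviction zero. If she chooses \(S\), we continue with \((0,0)\), and she gets zero. Second, a player may choose \(R\) instead of \(S\) when the other's conviction is zero. We then use lemma \ref{lines}(d) with \(\eta=v^2\), and she gets at most \((1-v^2/2)V\). Third, she may do so when the other's conviction is positive, which can happen only at her first \(S\). That conviction becomes infinite, and lemma \ref{follow2} gives her less than \(V+1\). None of these deviations is profitable. \(\blacksquare\)

\medskip
Under joint play, a player's conviction plus \(x/\omega\) is multiplied by \(q\) each period, while \(x\) is multiplied by \(q^2\). A conviction that is zero at one of her turns, at level \(x'\), therefore equals \((\sqrt{x'x}-x)/\omega\) at a later turn of hers at level \(x\). Define \(x^\circ\) and \(\psi\) by
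\[
\psi(x)=\frac{\sqrt{x^\circ x}-x}{\omega},\qquad\psi(x_\eps)=1-\gamma .
\]
As \(\gamma,\eps,\Delta\to0\), the level \(x^\circ\) tends to \((1+\mu_0)^2/(1+2\mu_0)\), so we may assume \(x^\circ>1\). There are \(O(1/\lambda)\) levels between \(\hat x\) and \(x_0\). Discounting over that many periods is bounded below by a constant \(\delta_*>0\). We also use, for \(x\ge\hat x\),
\begin{equation}\label{step}
V(x)-\delta V(qx)\le V(x)-\delta V(q^2x)=d(x)\le g(x)-c(x).
\end{equation}

\textit{The debt regime.} At levels up to \(\min\{x_0,x^\circ\}\), consider the following rules, started with the creditor's conviction at zero. The debtor (she) always chooses \(R\), and the creditor (he) copies her last action. When an experiment by the debtor takes the level to \(x_\eps\) or below, the settlement begins. If the creditor deviates, the roles are exchanged, with one exception. If he chooses \(R\) instead of \(S\) while the debtor's conviction is positive, her conviction becomes infinite and she follows him. He then stops optimally and becomes the debtor upon stopping, unless the level has first reached \(x_\eps\) or below, in which case lemma \ref{follow2} applies.

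Whenever the settlement is reached, the current creditor's conviction was zero at some level up to \(x^\circ\), and play has been joint since. His conviction is thus positive and at most \(1-\gamma+O(\lambda)\), as lemma \ref{settle} requires.

The debtor's value \(D(x)\) as mover does not depend on convictions, and
\begin{equation}\label{debt}
0\le V(x)-2M-2\le D(x)\le V(x)-\delta_*M/2 .
\end{equation}
If she chooses \(S\), the creditor copies it and she moves again at the same level. She gets at most \(\delta D(x)\le D(x)\). The creditor's value at each of his turns is at least \(V+\delta_*\gamma M/4-O(1)\), where we use (\ref{step}) at turns at which he chooses \(S\). A deviation that makes him the debtor gives him at most \(D(x)\le V\). In the exceptional case he gets at most \(V+1\), by (\ref{debt}) and lemma \ref{follow2}. For large \(M\), these rules therefore define a plan.

If \(x_0\le x^\circ\), start the debt regime with player 1 as debtor. Both values are at least \(V(x_0)-O(M)\), and we are done.

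\textit{Optimistic priors.} Let \(x_0>x^\circ\). Prescribe \(R\) at all levels above \(x_\eps\). A choice of \(S\) at a level above \(x^\circ\) leaves this prescription unchanged. A choice of \(S\) at a level in \((x_\eps,x^\circ]\) starts the debt regime with the deviator as debtor.

Unless the debt regime has started, play is joint below \(x^\circ\). The first state \((x,a,b)\) with \(x\le x_\eps\) then has \(a,b\in[1-2\gamma,\bar b]\). There we use lemma \ref{follow2} if one conviction is at least \(1+v^8\), and lemma \ref{seed} otherwise. In either case,
\[
V-a-v\le u\le V-1+v,\qquad V+1-b-v\le f\le V+v .
\]
Going back one move, we find that at both levels in \((qx_\eps,x_\eps/q]\), a mover with conviction \(a\) gets at least \(V-a-2v\) and the observer gets at most \(V+2v\).

At a level in \((x_\eps,x^\circ]\), it follows that \(U_R\ge V-\bar b-1\). By (\ref{debt}), this exceeds \(U_S\) for large \(M\).

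Now consider a mover at \(x>x^\circ\) with conviction \(a\). Choose \(n\) with \(x_n\in(qx_\eps,x_\eps/q]\). Under joint play her convictions satisfy \(a_0=a\) and \(a_{j+1}=qa_j+\nu(qx_j)\). She is the mover at \(x_n\) if she chooses \(R\), and the observer at \(x_n\) if she chooses \(S\). By (\ref{hd}),
\begin{align}
U_R-U_S&\ge\sum_{j<n}\delta^j\bigl(d(x_j)-h(x_j)\bigr)+a-\delta^na_n-4v\delta^n\notag\\
&=(1-\delta)\sum_{j<n}\delta^j\bigl[(1+\mu)a_j-c(x_j)\bigr]-4v\delta^n.\label{optimist}
\end{align}
We claim that \(a_j\ge(1-\gamma)c(x_j)\) for \(j<n\). Above \(x^\circ\) this holds because \(c<0\). On \([x_\eps,x^\circ]\) we have \(a_j\ge\psi(x_j)\), and the concave function \(\psi-(1-\gamma)c\) is nonnegative at both endpoints. This proves the claim.

For small \(\gamma\), each bracket in (\ref{optimist}) is therefore at least \(\mu a_j/2\ge0\). Fix a closed interval of positive length inside \((1/(1+\mu_0),1)\). A number of levels \(x_j\) proportional to \(1/\lambda\) lie in it, and at these \(a_j\ge(\sqrt{x_j}-x_j)/\omega\) is bounded away from zero. Hence (\ref{optimist}) is at least \(\delta^n(\kappa_0-4v)\), where \(\kappa_0>0\) depends only on \(\mu_0\). This is positive for small \(v\).

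We have a plan in which both initial values are at least \(V(x_0)-O(1)\), which completes the proof. \(\blacksquare\)

\paragraph{Proof of proposition \ref{propzero}}
If \(p\le p^{**}\), then \(x_0\le x_\eps\) for small \(\Delta\), and the plan of lemma \ref{lines}(a), in which both players always choose \(S\), proves the claim. Let \(p\in(p^{**},p^*)\), so that \(c(x_0)\) is positive and bounded away from zero. We keep the notation of the previous proof.

Prescribe \(S\) forever. A player who deviates becomes the debtor, and her deviation counts as the first of \(n\) \textit{solo periods} in which she chooses \(R\) and the creditor chooses \(S\). The debt regime follows. Her value from deviating is
\[
J_n=-\sum_{j<n}\delta^jc(q^jx_0)+\delta^nD(q^nx_0).
\]
By (\ref{debt}), \(J_1>0\). If \(q^nx_0\) is the last level above \(x_\eps\), the sum is at least a fixed multiple of \(1/\lambda\), while \(D(q^nx_0)=O(\eps^2/\lambda)\) by (\ref{Vfacts}). For small \(\eps\), this gives \(J_n<0\). Hence \(J_n\ge0>J_{n+1}\) for some \(n\ge1\). After \(n\) solo periods, let a public lottery decide whether there is one more, with probabilities that make the value of deviating exactly zero.

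It remains to check incentives during the solo periods. Their flows are negative for the debtor and her initial value is zero, so her value is nonnegative at each turn before the lottery. After the lottery it is positive by (\ref{debt}). If she chooses \(S\), the creditor chooses \(S\) and the schedule resumes at the same level. This only discounts her value, so she does not gain.

The creditor's conviction at level \(x\) is at most \((x_0-x)/\omega\). This is at most \(c(x)\), because \(c(x_0)>0\). At the settlement it is at most \(1/(1+\mu)\le1-\gamma/2\), so lemma \ref{settle} applies and the analysis of the debt regime is unchanged. With conviction \(a\), a solo period gives him the flow \(g(x)-a\ge V(x)-\delta V(qx)\), by (\ref{step}). His value at each turn is thus at least \(V+\delta_*\gamma M/4-O(1)\). If he chooses \(R\) in a solo period, the other player's conviction was zero, and we start the debt regime with him as debtor. He then gets \(D(x)\le V\), so he does not gain either. \(\blacksquare\)

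\end{document}
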